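\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Man}{\mathtt{Man}}
\newcommand{\DMan}{\mathtt{DMan}}
\DeclareMathOperator{\Hol}{Hol}
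\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\Aut}{Aut}

\title[Stacks and non-integrable Poisson manifolds]{Stacks and Morita equivalence for non-integrable Poisson manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach a stack over the site of Dirac manifolds to every Poisson manifold and every Lie algebroid, integrable or not. Two such stacks are isomorphic if and only if the stacky holonomy integrations are Morita equivalent, and if and only if there is a common pullback along submersions with $1$-connected fibers. This proves one half of a conjecture of Villatoro on infinitesimal Morita equivalence. The other half fails, already for compact regular Poisson manifolds. We show that infinitesimal Morita equivalence is instead Morita equivalence of the diffeological Weinstein groupoids.
\end{abstract}

\maketitle

\section{Introduction}

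Xu's Morita equivalence of Poisson manifolds \cite{Xu} is a relation between symplectic groupoids, so it applies only to integrable Poisson manifolds. Villatoro \cite[Theorem 1.1]{V} expressed it in the language of stacks. A symplectic groupoid $\cG$ presents a stack $\B\cG$ over the site $\DMan$ of Dirac manifolds, and this stack determines $\cG$ exactly up to symplectic Morita equivalence.

For non-integrable algebroids, at least three substitutes for Xu's relation are in use.
\begin{center}
\begin{tabular}{|l|l|}
\hline
BNZ equivalence \cite{BNZ} & a principal bibundle between the stacky\\
& holonomy integrations $\cH(A)$, $\cH(B)$ of \cite{TZ}\\
\hline
Ginzburg's weak Morita & a common pullback along surjective\\
equivalence \cite{Gi} & submersions with $1$-connected fibers\\
\hline
Infinitesimal Morita & a chain of morphisms preserving orbit spaces,\\
equivalence \cite{V} & isotropy, monodromy and $\pi_1$ of the orbits\\
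\hline
\end{tabular}
\end{center}
This raises the following questions.
\begin{enumerate}[(Q1)]
\item Which stack should be attached to a non-integrable Poisson manifold, and which relation does it detect?
\item Can BNZ equivalence be described by Lie algebroid data alone?
\item Are BNZ equivalence and infinitesimal Morita equivalence the same?
\end{enumerate}
The second question comes from Bursztyn, Noseda and Zhu \cite[\S1]{BNZ}. A positive answer to the third is conjectured in \cite[\S1]{V}. We answer all three. We work with the D-Lie algebroids of \cite{V}, which include both Dirac structures and ordinary Lie algebroids. The results therefore hold both with and without $2$-forms.

Section~\ref{sec:prelim} collects the facts about $\cH(A)$ that we use. In Section~\ref{sec:stacks} we define a stack $\B A$ over $\DMan$ for every D-Lie algebroid $A$. Although $\cH(A)$ is a higher groupoid, $\B A$ is an ordinary stack, and for integrable $A$ it is Villatoro's. In Section~\ref{sec:atlas} we show that every \'etale stack has a Hausdorff atlas with $1$-connected fibers. Section~\ref{sec:weak} combines these to prove the main result, which answers (Q1) and (Q2).

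\begin{theorem}\label{thm:main}
Let $A\to M$ and $B\to N$ be arbitrary D-Lie algebroids. The following are equivalent:
\begin{enumerate}[(1)]
\item $\cH(A)$ and $\cH(B)$ are Morita equivalent.
\item The stacks $\B A$ and $\B B$ are isomorphic.
\item There are a Hausdorff Dirac manifold $X$, surjective submersions $f:X\to M$ and $g:X\to N$ in $\DMan$ with $1$-connected fibers, and an isomorphism $f^!A\cong g^!B$ of D-Lie algebroids over $X$.
\item $A$ and $B$ are joined by a chain of weak equivalences satisfying condition \textup{(f)} below.
\end{enumerate}
\end{theorem}

For Poisson manifolds, (1) asks for a symplectic principal bibundle, and the isomorphism in (3) just means that $f^*L_M$ and $g^*L_N$ differ by a closed $2$-form. For ordinary algebroids, the theorem says that BNZ equivalence coincides with Ginzburg's relation. For integrable algebroids, Garmendia and Zambon \cite[Proposition 2.27]{GZ} prove $(3)\Rightarrow(1)$, and they prove $(1)\Rightarrow(3)$ when the groupoids are Hausdorff. We need neither hypothesis.

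The weak equivalences of \cite{V} are defined by five conditions (a)--(e), recalled in Section~\ref{sec:prelim}. One more is needed in the absence of integrability. The $A$-paths are foliated by their homotopy classes, and we write $\Hol_x(A)$ for the holonomy group of this foliation at the constant path $0_x$. The next result extends \cite[Theorem 1.2]{V}.

\begin{theorem}\label{thm:crit}
A morphism $F:A\to B$ of D-Lie algebroids, covering $f:M\to N$, induces an isomorphism $\B A\to\B B$ if and only if it is a weak equivalence and
\begin{enumerate}
\item[\textup{(f)}] for all $x\in M$, each element of $\Hol_{f(x)}(B)$ is the holonomy of $F\ell$ for some loop $\ell$ based at $0_x$ in the leaf of $0_x$.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:main}, BNZ equivalence implies infinitesimal Morita equivalence. In Section~\ref{sec:inf} we show that the converse fails, so the answer to (Q3) is negative.

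\begin{theorem}\label{thm:counter}
There are compact regular Poisson manifolds $M_1,M_2,\dots$ and weak equivalences $M_k\to M_{k+1}$ such that no two of the algebroids $T^*M_k$ are BNZ equivalent, even when the symplectic forms are ignored.
\end{theorem}

The example uses flat functions, as Karshon and Miyamoto \cite[\S7]{KM} do to produce inequivalent \'etale groupoids with the same orbits. It suggests that weak equivalences see only the diffeological Weinstein groupoid $\Sigma_A$ studied in \cite{V2}. Our last result confirms this.

\begin{theorem}\label{thm:diff}
For D-Lie algebroids $A$ and $B$ the following are equivalent:
\begin{enumerate}[(1)]
\item $A$ and $B$ are infinitesimally Morita equivalent.
\item The diffeological groupoids $\Sigma_A$ and $\Sigma_B$ are Morita equivalent.
\item There is a pair of weak equivalences $A\to D\leftarrow B$.
\end{enumerate}
If $A$ and $B$ are Dirac structures, then $D$ can be taken to be one as well.
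\end{theorem}

The arrows in (3) cannot be reversed (Example~\ref{ex:nospan}). Thus \cite[Theorem 1.3]{V}, which provides a pair $M\leftarrow X\to N$ for integrable Poisson manifolds, does not extend to infinitesimal Morita equivalence in general.

\section{Preliminaries}\label{sec:prelim}

Manifolds are second countable. They are also Hausdorff, except for arrow spaces of groupoids and their principal bundles. Sheaves and stacks on $\Man$ and $\DMan$ refer to open covers.

\subsection{D-Lie algebroids}
The definitions here are from \cite{V}. A morphism $(f,\beta):M\to N$ in $\DMan$ consists of a smooth map and a closed $2$-form on $M$, its \emph{gauge part}, with $f^*L_N=L_M+\beta$. Composition is $(f,\beta)(g,\alpha)=(fg,\alpha+g^*\beta)$.

A \emph{D-Lie algebroid} over a Dirac manifold $M$ is a Lie algebroid $A$ with a bundle map $\mu:A\to T^*M$ such that $(\rho,\mu):A\to L_M$ is an algebroid morphism. A morphism $F:A\to B$ covering $(f,\beta)$ must satisfy $f^*\mu(Fa)=\mu(a)+\iota_{\rho a}\beta$. If $f$ is transverse to the orbits of $B$, the pullback $f^!B=\{(v,b):df(v)=\rho b\}$ is a D-Lie algebroid with $\mu(v,b)=f^*\mu(b)-\iota_v\beta$. The two main cases are $A=L_M$, and an ordinary algebroid with $L_M=TM$ and $\mu=0$.

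The groupoid $\Sigma(A)$ of $A$-paths modulo $A$-homotopy fits into natural exact sequences \cite{CF}
\begin{equation}\label{eq:seq}
1\to\cN_x(A)\to G(\g_x)\to\Sigma(A)_x\to\pi_1(\cO_x)\to1 .
\end{equation}
Here $\cO_x$ is the orbit, $G(\g_x)$ is the $1$-connected group of the isotropy algebra, and $\cN_x(A)$ is the monodromy group. A morphism $F$ is a \emph{weak equivalence} if (a) it induces a homeomorphism of orbit spaces, (b) $f$ is transverse to the orbits, and it induces isomorphisms of all (c) isotropy algebras, (d) monodromy groups and (e) fundamental groups of orbits. Weak equivalences generate \emph{infinitesimal Morita equivalence}.

\begin{lemma}\label{lem:weak}
$F$ is a weak equivalence if and only if $f$ is transverse, $A\to f^!B$ is an isomorphism, and $\Sigma(A)\to\Sigma(B)$ is an equivalence of abstract groupoids.
\end{lemma}
\begin{proof}
Assume (a)--(e). By (c), $A\to f^!B$ is injective. By (a), each orbit of $f^!B$ is a single orbit of $A$. A bijective immersion is a diffeomorphism, so the two anchors have the same image and $A\cong f^!B$. The last condition follows from (a) and \eqref{eq:seq}. Conversely, the three conditions give (b) and (c), and then (d) and (e) by \eqref{eq:seq}. The map of orbit spaces is a continuous bijection, and it is open by transversality.
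\end{proof}

\subsection{The holonomy integration}
Let $P(A)$ be the Banach manifold of $A$-paths and $\cF$ its foliation by homotopy classes. Let $T_A$ be a complete transversal, that is, a countable disjoint union of small transversals meeting every leaf. We may enlarge it to contain any given path. Let $\Gamma_A\rightrightarrows T_A$ be the restricted holonomy groupoid of $\cF$, and put $\cH(A)=[T_A/\Gamma_A]$. We use the following facts from \cite[\S\S1, 4]{CF} and \cite{TZ}, with the differentiability conventions of those papers.
\begin{enumerate}[(H1)]
\item $\Gamma_A$ is a second countable effective \'etale groupoid. The endpoint maps $\bs,\bt:T_A\to M$ are submersions, and concatenation makes $\cH(A)\rightrightarrows M$ a stacky Lie groupoid. If $A$ is integrable, $\cH(A)$ is its source $1$-connected Lie groupoid.
\item A variation $a_\epsilon$ with fixed source extends uniquely to an algebroid morphism $a\,dt+b\,d\epsilon$ with $b|_{t=0}=0$. Put $\theta(\partial_\epsilon a)=b|_{t=1}$. Then $T\cF=\ker\theta$, and $\theta$ is unchanged by right multiplication by a fixed path. On $T_A$, the map $\theta:\ker d\bs\to A$ is a $\Gamma_A$-invariant, fiberwise bijective algebroid morphism covering $\bt$.
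\end{enumerate}
Reversing paths turns $\theta$ into a similar map $\bar\theta:\ker d\bt\to A$ covering $\bs$.

An \'etale stack $[T/\Gamma]$ is \emph{$1$-connected} if it is nonempty and every $\Gamma$-equivariant covering of $T$ is equivariantly trivial. The following is known (compare \cite{Zhu}).

\begin{lemma}\label{lem:fibers}
The fibers of $\bs,\bt:\cH(A)\to M$ are $1$-connected.
\end{lemma}
\begin{proof}
Using foliation charts, an equivariant covering of $\bs^{-1}(x)\subset T_A$ extends to a covering of the space of all $A$-paths starting at $x$. That space is contracted by $a(t)\mapsto ra(rt)$, so the covering is trivial. The trivialization is equivariant, because each arrow of $\Gamma_A$ acts by transport along a leafwise path. Reversal gives the claim for $\bt$.
\end{proof}

For a stack $\cX$, let $|\cX|$ be its sheaf of isomorphism classes. Differential forms on $\cX$ and on $|\cX|$ are the same thing. We use two sheaves of groupoids on $\Man$, both functorial in $A$.
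\begin{itemize}
\item $\Pi_A=|\cH(A)|$. Locally, a section is a smooth family of $A$-paths, modulo smooth families of $A$-homotopies.
\item $\Sigma_A$, the quotient diffeology on $\Sigma(A)$. Here two families are identified as soon as they are homotopic for each value of the parameter.
\end{itemize}
Since $\Gamma_A$ consists of the germs of countably many maps, Baire's theorem gives the following fact, used in the same way in \cite{KM}.
\begin{enumerate}
\item[(H3)] Two maps $U\to T_A$ that define the same section of $\Sigma_A$ differ locally by elements of $\Gamma_A$ on a dense open subset of $U$. By continuity, $\theta$, $\bar\theta$ and all invariant forms descend to $\Sigma_A$.
\end{enumerate}

For a family $a$ of paths parametrized by $U$, with base maps $\gamma_t:U\to M$, put
\[
\Omega(a)=\int_0^1d\lambda_t\,dt,\qquad \lambda_t(v)=\langle\mu(a(u,t)),d\gamma_t(v)\rangle\quad(v\in T_uU).
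\]
This is the form of \cite{BCWZ,TZ2}. We verify its properties in order to fix the signs.

\begin{lemma}\label{lem:form}
$\Omega$ is a closed multiplicative $2$-form on $\cH(A)$, and $\bt^*L_M=\bs^*L_M+\Omega$. For $v\in\ker d\bs$ and $w\in\ker d\bt$,
\begin{equation}\label{eq:contr}
\iota_v\Omega=\bt^*\mu(\theta v),\qquad \iota_w\Omega=-\bs^*\mu(\bar\theta w).
\end{equation}
A morphism $F$ with gauge part $\beta$ satisfies $F^*\Omega_B=\Omega_A+\bt^*\beta-\bs^*\beta$.
\end{lemma}
\begin{proof}
Consider a family over $U\times[0,1]$ whose source does not depend on the last coordinate $\epsilon$, and let $b$ be as in (H2). Let $\nu_a,\nu_b$ be the pullbacks of $\mu(a),\mu(b)$ along the base map. Since $(\rho,\mu)$ is a morphism into $L_M$, the Courant bracket of $\partial_t\oplus\nu_a$ and $\partial_\epsilon\oplus\nu_b$ vanishes; that is, $\mathcal L_{\partial_t}\nu_b=\iota_{\partial_\epsilon}d\nu_a$. Integration in $t$ gives the first formula in \eqref{eq:contr}. So $\Omega$ is closed and horizontal for $\cF$, hence basic. It is additive under concatenation and odd under reversal, which gives the second formula.

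For the relation between the Dirac structures, we may apply $(\rho,\mu)$ to paths and assume $A=L_M$. Then $\bt^*L_M$ is spanned by the vectors $v\oplus\bt^*\mu(\theta v)$ and $w\oplus0$. By \eqref{eq:contr} these lie in $\bs^*L_M+\Omega$, which has the same rank. Finally, $F$ adds $\gamma_t^*\iota_{\dot\gamma_t}\beta$ to $\lambda_t$, and the differential of this term is $\partial_t\gamma_t^*\beta$.
\end{proof}

\subsection{Bibundles}
By a \emph{stacky D-Lie groupoid} we mean a stacky Lie groupoid $\cG\rightrightarrows M$ over a Dirac manifold, with a closed multiplicative $2$-form $\Omega$ such that $\bt^*L_M=\bs^*L_M+\Omega$. We require the stack of arrows to be presented by a second countable effective \'etale groupoid. Examples are $\cH(A)$ and all symplectic groupoids.

Following \cite{BNZ}, a \emph{principal bibundle} between $\cG\rightrightarrows M$ and $\cK\rightrightarrows N$ is a differentiable stack $\cP$ with surjective submersions $\bt:\cP\to M$ and $\bs:\cP\to N$, and commuting left and right actions, such that
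\[
\cG\times_M\cP\to\cP\times_N\cP\qquad\text{and}\qquad\cP\times_N\cK\to\cP\times_M\cP
\]
are isomorphisms. The action axioms hold up to coherent $2$-isomorphisms.

\begin{definition}
A \emph{Morita equivalence} is a principal bibundle with a closed $2$-form $\omega$ such that, for all composable families $g,p,k$,
\begin{equation}\label{eq:morita}
\omega(g\cdot p\cdot k)=\Omega(g)+\omega(p)+\Omega(k),\qquad \bt^*L_M=\bs^*L_N+\omega .
\end{equation}
For sheaves of groupoids, such as $\Pi_A$ or $\Sigma_A$, we use the same definition with $\cP$ a sheaf and $\bt,\bs$ epimorphisms.
\end{definition}

\begin{example}[Ordinary algebroids]
If $L_M=TM$ and $L_N=TN$, then \eqref{eq:morita} forces $\omega=0$. We recover BNZ equivalence.
\end{example}

\begin{example}[Poisson manifolds]
Let $A=L_M$ and $B=L_N$. A principal bibundle $\cP$ is \'etale, and the actions give fiberwise isomorphisms $\theta:\ker d\bs\to L_M$ and $\bar\theta:\ker d\bt\to L_N$. Differentiating the first equation in \eqref{eq:morita} gives \eqref{eq:contr} for $\omega$. The second equation then follows as in Lemma~\ref{lem:form}. If $M$ and $N$ are Poisson, then $\omega$ is symplectic: a vector in its kernel lies in $\ker d\bt$ by the first formula in \eqref{eq:contr}, and so vanishes by the second.
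\end{example}

\section{Stacks over \texorpdfstring{$\DMan$}{DMan}}\label{sec:stacks}

\subsection{The stack of an algebroid}
Let $S$ be a sheaf on $\Man$ with a map $\bs$ to a Dirac manifold $M$. Define a sheaf on $\DMan$ by
\[
S^D(U)=\{(\sigma,\delta):\sigma\in S(U),\ (\bs\sigma,\delta):U\to M\text{ is a morphism in }\DMan\}.
\]
If $\cG$ is a stacky D-Lie groupoid, then $|\cG|^D\rightrightarrows M$ is a sheaf of groupoids. The arrow $(g,\delta)$ goes from $(\bs g,\delta)$ to $(\bt g,\delta+\Omega(g))$.

\begin{definition}
$\B\cG$ is the stackification of the prestack $|\cG|^D\rightrightarrows M$. For a D-Lie algebroid we put $\B A=\B\cH(A)$.
\end{definition}

By Lemma~\ref{lem:form}, $\B A$ is functorial in $A$. If $\cG$ is a Lie groupoid, then $|\cG|^D$ is represented by the target aligned D-Lie groupoid $(\cG,\bs^*L_M)$ of \cite{V}. Principal bundles are locally trivial, so $\B\cG$ is then the stack defined there.

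\subsection{Charts}
We must check that nothing is lost in passing from $\cG$ to $|\cG|$.

\begin{definition}
A \emph{chart} of a sheaf $S$ on $\Man$ or $\DMan$ is a section $\xi\in S(T)$ with the following properties. Call a local isomorphism of $T$ a \emph{transition} if it preserves $\xi$.
\begin{enumerate}[(C1)]
\item Every section of $S$ is locally a pullback of $\xi$.
\item If $u^*\xi=v^*\xi$, then locally $v=\gamma u$ for a transition $\gamma$.
\item Countably many transitions account for all germs of transitions.
\end{enumerate}
\end{definition}

The germs of transitions form a second countable \'etale groupoid $\Gamma$. On $\Man$, it is effective and $S=|[T/\Gamma]|$. Conversely, if $\Gamma$ is a second countable effective \'etale groupoid, then $T$ is a chart of $|[T/\Gamma]|$ and its germs of transitions are $\Gamma$. In particular $|\cG|$ has a chart $T$, and $(T,\bs^*L_M)$ is a chart of $|\cG|^D$.

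\begin{lemma}\label{lem:charts}
\begin{enumerate}[(i)]
\item A local map between two charts of $S$ that commutes with the maps to $S$ is a local isomorphism.
\item If $S$ maps to a manifold $M$ and has charts locally over $M$, then it has a chart.
\item If $S,S'$ map to $M$ and have charts $T,T'$, with $T\to M$ a submersion, then $T\times_MT'$ is a chart of $S\times_MS'$. Its transitions are locally of the form $\gamma\times\gamma'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $h$ be the map, defined near $z$. By (C1) there is such a map $k$ in the other direction, defined near $h(z)$. By (C2), $kh$ is a transition near $z$, so after changing $k$ we may assume that it is the identity. Again by (C2), $hk$ is a transition. Hence $h$ is invertible near $z$.

(ii) Take the disjoint union of countably many charts. Over each overlap, (i) provides countably many local isomorphisms between two of them. This reduces (C2) and (C3) to the case of a single chart.

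(iii) Apply (C1) and (C2) in each factor. Applying (C2) to a transition and the identity gives the last claim, and with it (C3).
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\cX,\cY$ be effective \'etale stacks. A map $|\cX|\to|\cY|$ whose local lifts to charts are submersions is induced by a morphism $\cX\to\cY$, unique up to a unique $2$-isomorphism.
\end{lemma}
\begin{proof}
If $u:U\to T_\cY$ is a submersion and $\gamma u=u$, then $\gamma$ is the identity on an open set. So $u$ has no nontrivial automorphism in $\cY$. Hence any two local lifts are \emph{uniquely} isomorphic on their common domain. By uniqueness, the lifts glue to an object of $\cY(T_\cX)$, and the isomorphisms between its two pullbacks to $\Gamma_\cX$ satisfy the cocycle condition. This defines the morphism. The same argument produces the unique $2$-isomorphism between any two choices.
\end{proof}

\subsection{Isomorphisms of stacks}
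For symplectic groupoids, the next statement is the equivalence of (1)--(3) in \cite[Theorem 1.1]{V}.

\begin{proposition}\label{prop:stack}
For stacky D-Lie groupoids $\cG\rightrightarrows M$ and $\cK\rightrightarrows N$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\cG$ and $\cK$ are Morita equivalent.
\item The sheaves $|\cG|$ and $|\cK|$ are Morita equivalent.
\item $\B\cG\cong\B\cK$.
\end{enumerate}
The bibundle in \textup{(i)} can be chosen to be presented by a second countable \'etale groupoid.
\end{proposition}
\begin{proof}
We first show that a principal bibundle $Q$ of sheaves, on either site, has a chart on which $\bt$ and $\bs$ are surjective submersions. A section of $\bt$ over $W\subset M$ identifies $Q|_W$ with $W\times_N|\cK|$, or with $W\times_N|\cK|^D$ on $\DMan$. This sheaf has the chart $W\times_NT_\cK$, which submerses onto $W$. By Lemma~\ref{lem:charts}, $Q$ has a chart, and $\bt$ is a surjective submersion on every chart. By symmetry so is $\bs$.

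(i)$\Rightarrow$(ii). The functor $|\cdot|$ preserves epimorphisms and fiber products over manifolds.

(ii)$\Rightarrow$(i). Let $(T,\Gamma)$ be a chart of the bibundle, and put $\cP=[T/\Gamma]$. The fiber products of $\cG,\cP,\cK$ occurring in the axioms are effective, because the projections from their charts are open. Each action map of sheaves is an isomorphism followed by a projection, so its lifts are submersions. By Lemma~\ref{lem:rigid}, it comes from a morphism of stacks. The two sides of each action axiom induce the same submersive map of sheaves, so they are uniquely isomorphic. The coherence conditions are equations between such isomorphisms, and hold by uniqueness. Lemma~\ref{lem:rigid}, applied to the principality maps and their inverses, shows that $\cP$ is principal.

(ii)$\Leftrightarrow$(iii). As on any site, (iii) holds if and only if there is a principal bibundle $Q$ between $|\cG|^D$ and $|\cK|^D$; an isomorphism of stacks gives $Q=M\times_{\B\cK}N$. If $(P,\omega)$ is as in (ii), take $Q=P^D$ with $\bt(p,\delta)=(\bt p,\delta+\omega(p))$.

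Conversely, let $Q$ be given. To a sheaf $S$ on $\DMan$ with chart $(T,\Gamma)$, associate the sheaf $S^\flat=T/\Gamma$ on $\Man$ by forgetting Dirac structures and gauge parts. A map of sheaves with charts has local lifts, unique up to transitions, so this construction is functorial. It preserves the fiber products of Lemma~\ref{lem:charts}(iii), and it takes $|\cG|^D$ to $|\cG|$. Hence $Q^\flat$ is a principal bibundle between $|\cG|$ and $|\cK|$.

Let $\tau,\sigma$ be the gauge parts of $\bt,\bs$ on a chart of $Q$. Transitions preserve $\omega=\tau-\sigma$, so $\omega$ is a closed form on $Q^\flat$, and $\bt^*L_M=\bs^*L_N+\omega$. Acting by $g$ on the left adds $\Omega(g)$ to $\tau$ and fixes $\sigma$. Acting by $k$ on the right subtracts $\Omega(k)$ from $\sigma$ and fixes $\tau$. This gives \eqref{eq:morita} on charts, and hence everywhere.
\end{proof}

\section{Atlases with \texorpdfstring{$1$}{1}-connected fibers}\label{sec:atlas}

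In the integrable case, the bibundle is itself a (possibly non-Hausdorff) manifold lying over $M$ and $N$. In general we must replace it by a manifold without changing the fundamental groups of the fibers. The construction below is a finite-dimensional thickening of a threefold join. It is modeled on the classifying spaces of Milnor \cite{Mi} and Haefliger \cite{Ha}.

\begin{theorem}\label{thm:atlas}
Let $\Gamma\rightrightarrows T$ be a second countable \'etale groupoid. There are a Hausdorff manifold $X$ of dimension $\dim T+5$ and a surjective submersion $X\to[T/\Gamma]$ with $1$-connected fibers.
\end{theorem}
\begin{proof}
Cover $\Gamma$ by open bisections $V_l$, $l\in\mathbb N$. A \emph{cell} $c$ is a nonempty set $S\subset\{0,1,2\}$ together with a label $l_{ij}\in\mathbb N$ for each pair $i<j$ in $S$. Write $c'\le c$ if $S'\subset S$ and the labels agree on $S'$.

Let $U_c$ be the space of families consisting of points $z_i\in T$ and arrows $g_{ij}:z_j\to z_i$, for $i,j\in S$, such that $g_{ij}g_{jk}=g_{ik}$, and $g_{ij}\in V_{l_{ij}}$ for $i<j$. Each map $z_i:U_c\to T$ is an open embedding. So are the restriction maps $U_c\to U_{c'}$ for $c'\le c$.

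Identify $\R^5$ with the set of $(p_0,p_1,p_2,r_{01},r_{02},r_{12})$ such that $p_0+p_1+p_2=1$. Let $B_c\subset\R^5$ be the convex open set defined by
\[
p_i>0\ \ (i\in S),\qquad p_i>p_j\ \ (i\in S,\ j\notin S),\qquad l_{ij}<r_{ij}<l_{ij}+1\ \ (i<j\text{ in }S).
\]
A collection of the $B_c$ has a common point if and only if the cells form a chain.

\emph{The manifold.} Form $X$ from $\coprod_cU_c\times B_c$ by identifying $(u,b)$ with $(u|_{c'},b)$ whenever $c'\le c$ and $b\in B_c\cap B_{c'}$. Let $c(b)$ be the least cell with $b\in B_{c(b)}$. Each point of $X$ over $b$ has a unique representative in $U_{c(b)}\times\{b\}$. Since the restriction maps are open embeddings, each $U_c\times B_c$ is an open subset of $X$, and $X$ is a second countable manifold. Points over different $b$ are separated by the projection to $\R^5$. Points over the same $b$ lie in the Hausdorff open set $U_{c(b)}\times B_{c(b)}$. Thus $X$ is Hausdorff.

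The submersions $z_i:U_c\times B_c\to T$ are related on overlaps by the arrows $g_{ij}$. The cocycle condition holds because overlapping cells form a chain. We obtain a surjective submersion $X\to[T/\Gamma]$.

\emph{The fibers.} Fix $z\in T$, and define a $2$-complex $K$ as follows.
\begin{itemize}
\item A vertex is a pair $(i,k)$, where $i\in\{0,1,2\}$ is its color and $k$ is an arrow with source $z$.
\item For $i<j$, the vertices $(i,k)$ and $(j,k')$ are joined by one edge for each $l$ with $k(k')^{-1}\in V_l$.
\item Each cycle of three edges bounds one triangle.
\end{itemize}
The fiber $X\times_{[T/\Gamma]}\{z\}$ is covered by open copies of the sets $B_c$, one for each simplex of $K$. Such copies meet exactly when the simplices form a chain, and their intersection is then convex. By the nerve theorem, the fiber has the homotopy type of $K$.

Any two vertices of different colors are joined by an edge. Choosing one for each pair gives a subcomplex $J$ that contains all the vertices. It is the join of three nonempty discrete sets, so it is $1$-connected. Every edge of $K$ lies in a triangle whose other two edges are in $J$, so it is homotopic into $J$ relative to its ends. Hence $K$ is $1$-connected.
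\end{proof}

\begin{corollary}\label{cor:atlas}
If $[T/\Gamma]\to M$ is a submersion with $1$-connected fibers, then so is the composite $X\to M$.
\end{corollary}
\begin{proof}
Write $X_m$ and $[T_m/\Gamma_m]$ for the fibers over $m$. Let $E\to X_m$ be the principal $\Gamma_m$-bundle given by the map between them. Then $E\to T_m$ is a surjective submersion with $1$-connected fibers.

A covering $C\to X_m$ pulls back to a covering of $E$ that is trivial on each of these fibers. Let $C'_z$ be its set of sheets over the fiber at $z$. Local sections of $E\to T_m$ make $C'$ a covering of $T_m$; they give compatible topologies because any two are locally homotopic through sections. The groupoid $\Gamma_m$ acts on $C'$, and $C$ is the pullback of $C'$. By hypothesis $C'$ is trivial. So every covering of $X_m$ is trivial, and $X_m$ is $1$-connected.
\end{proof}

\section{Weak equivalences}\label{sec:weak}

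\subsection{Pullbacks}
Let $(f,\beta):X\to M$ be transverse to the orbits of $A$. Put $f^!\Pi_A=X\times_M\Pi_A\times_MX$, with the form $\Omega-\bt^*\beta+\bs^*\beta$, and define $f^!\Sigma_A$ likewise. The sheaf $f^!\Pi_A$ has the chart $f^!T_A=X\times_MT_A\times_MX$. On this chart, $\theta(v,w,0)=(v,\theta w)$ is a fiberwise bijective algebroid morphism $\ker d\bs\to f^!A$, and it satisfies the first formula in \eqref{eq:contr}.

For integrable algebroids the next lemma is standard; see \cite{GZ}.

\begin{lemma}\label{lem:pull}
Let $f$ be a surjective submersion and $C=f^!A$. If the fibers of $f$ are connected, then $\Sigma(C)\to f^!\Sigma(A)$ is surjective. If they are $1$-connected, then $\Pi_C\to f^!\Pi_A$ is an isomorphism.
\end{lemma}
\begin{proof}
A local section $\sigma$ of $f$ lifts $A$-paths and $A$-homotopies to $C$. For the first claim, cut a path into short pieces, lift them, and join the lifts inside the fibers.

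For the second claim we construct an inverse $\Lambda$. We work with germs of families, so that subdivisions can be chosen uniformly. The algebroid $\ker df\subset C$ has the source $1$-connected integration $X\times_MX$. By (H1) this gives a morphism $\kappa:X\times_MX\to\Pi_C$. Let $a$ be a family of paths from $p$ to $q$ in the domain of $\sigma$, and let $x,y$ be lifts of $p,q$. Put
\[
\Lambda(y,a,x)=\kappa(y,\sigma q)\,[\sigma a]\,\kappa(\sigma p,x).
\]
This is multiplicative under concatenation. To see that it is independent of $\sigma$, it therefore suffices to compare two sections $\sigma_0,\sigma_1$ near a point. There they are homotopic through sections, because the fibers are connected. Applying the homotopy to $a$ gives a family of morphisms $T[0,1]^2\to C$. Its sides are $\sigma_0a$, $\sigma_1a$ and two paths in $\ker df$, so
\[
[\sigma_1a]\,\kappa(\sigma_1p,\sigma_0p)=\kappa(\sigma_1q,\sigma_0q)\,[\sigma_0a],
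\]
as required.

For a general family, subdivide, lift the intermediate points, and multiply. The result is independent of these choices. It is homotopy invariant, since a homotopy can be cut into squares each of which is lifted by a section. Thus $\Lambda:f^!\Pi_A\to\Pi_C$ is a morphism, and it is clearly a right inverse.

It suffices to check that $\Lambda$ is a left inverse on short $C$-paths. Locally $C=A|_W\times T\R^k$. A path $(a,\dot z)$ there is homotopic to $a$ followed by $\dot z$, which is the value of $\Lambda$ on its image.
\end{proof}

We also need to differentiate isomorphisms. The following is a version of the Lie functor of \cite{V2} that keeps track of the forms.

\begin{lemma}\label{lem:lie}
Let $f:X\to M$ and $g:X\to N$ be surjective submersions in $\DMan$. Let $\Psi:f^!\Sigma_A\to g^!\Sigma_B$ be an isomorphism of groupoids over $X$ that preserves the forms. Then there is an isomorphism $\phi:f^!A\to g^!B$ of D-Lie algebroids such that $\Psi[a]=[\phi a]$ for every path $a$ in $f^!A$.
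\end{lemma}
\begin{proof}
By (H3), a smooth curve $c$ in a source fiber has a well-defined derivative $Dc=\theta(\dot c)$. It is unchanged by right translation. Lift $\Psi$ near $z\in f^!T_A$ to a map $h$ into $g^!T_B$, and put $\phi_z=\theta\circ d_zh\circ\theta_z^{-1}$. Then $D(\Psi c)=\phi_z(Dc)$ at any time at which $c$ passes through the class of $z$.

By right invariance, $\phi_z$ depends only on $\bt z$. This defines a smooth bundle map $\phi$ with $\phi\theta=\theta\,dh$. The map $\theta$ is a fiberwise bijective morphism over a surjective submersion, so $\phi$ is an algebroid morphism. It preserves $\mu$ by \eqref{eq:contr}, and its inverse is obtained from $\Psi^{-1}$.

Finally, $r\mapsto\Psi[a|_{[0,r]}]$ and $r\mapsto[\phi a|_{[0,r]}]$ start at the same unit and have the same derivative $\phi a$. If two curves $c_1,c_2$ have the same derivative, then $c_1^{-1}c_2$ is locally constant, by right invariance and uniqueness for ordinary differential equations in a chart. So the two curves agree.
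\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
We first show that $\B F$ is an isomorphism if and only if
\begin{equation}\tag{$*$}
f\text{ is transverse and meets every orbit, and }\Pi_A\to f^!\Pi_B\text{ is an isomorphism.}
\end{equation}
The first part of $(*)$ says that $\bs:M\times_NT_B\to N$ is a surjective submersion. If it holds, then $\B F$ is locally essentially surjective. Conversely, if $\B F$ is an isomorphism, then $M\times_N\Pi_B^D$ is a principal bibundle. The first part of $(*)$ then follows from the start of the proof of Proposition~\ref{prop:stack}. Next, $\B F$ is fully faithful exactly when $\Pi_A^D\to(f^!\Pi_B)^D$ is an isomorphism. By the functor $\flat$, this is equivalent to the second part of $(*)$.

Suppose $f$ is transverse, and let $h:T_A\to f^!T_B$ be a local lift of the map induced by $F$. It commutes with $\bs$ and intertwines the maps $\theta$. So $h$ is \'etale if and only if $A\cong f^!B$. By Lemmas~\ref{lem:charts}(i) and~\ref{lem:weak}, $(*)$ implies that $F$ is a weak equivalence.

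Now let $F$ be any weak equivalence. Then $h$ is \'etale and $\Sigma(A)\to f^!\Sigma(B)$ is bijective. Hence $\Pi_A\to f^!\Pi_B$ is an epimorphism, and
\begin{equation}\label{eq:sigma}
\Sigma_A\cong f^!\Sigma_B .
\end{equation}
It remains to show that this epimorphism is injective exactly when (f) holds. Arrange that $h(0_x)=(x,0_{f(x)},x)$. For a loop $\ell$ in the leaf of $0_x$ we have
\begin{equation}\label{eq:hol}
h\circ\hol(\ell)=(1\times\hol(F\ell)\times1)\circ h .
\end{equation}

Assume (f), and let $c$ be a germ of a section of $\Pi_A$ that is mapped to a unit. Its value at the base point is a unit $1_x$. Lift $c$ and the unit section $1_{\bs c}$ to maps $u,e$ into $T_A$ that both take the value $0_x$ there. Then $hu=(1\times\delta\times1)he$ for some $\delta\in\Hol_{f(x)}(B)$. By (f) and \eqref{eq:hol}, $u=\hol(\ell)e$ for some $\ell$. So $c$ is a unit.

Assume injectivity, and let $\delta\in\Hol_{f(x)}(B)$. Then $h^{-1}(1\times\delta\times1)h$ is a transition of $T_A$ fixing $0_x$, so it equals $\hol(\ell)$ for some $\ell$. By \eqref{eq:hol}, $\delta$ and $\hol(F\ell)$ agree on the image of $f^!T_B$ in $T_B$ near $0_{f(x)}$. Both maps preserve $\bs,\bt,\theta,\bar\theta$. So both commute with the flows of the vector fields $\theta^{-1}(b\circ\bt)$ and $\bar\theta^{-1}(b\circ\bs)$, where $b$ is a section of $B$. Since $f$ is transverse, these flows sweep that image over a neighborhood of $0_{f(x)}$. Therefore $\delta=\hol(F\ell)$.
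\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1)$\Leftrightarrow$(2) is Proposition~\ref{prop:stack}. Lemma~\ref{lem:pull} shows that the maps in (3) satisfy $(*)$, which gives (3)$\Rightarrow$(4). Theorem~\ref{thm:crit} gives (4)$\Rightarrow$(2).

(1)$\Rightarrow$(3). By Proposition~\ref{prop:stack}, we may take a Morita equivalence $(\cP,\omega)$ presented by a second countable \'etale groupoid. By principality, the fibers of $\cP\to M$ and $\cP\to N$ are isomorphic to fibers of $\cH(B)$ and $\cH(A)$. They are $1$-connected by Lemma~\ref{lem:fibers}. Let $\zeta:X\to\cP$ be given by Theorem~\ref{thm:atlas}. By Corollary~\ref{cor:atlas}, $f=\bt\zeta$ and $g=\bs\zeta$ are surjective submersions with $1$-connected fibers.

Put $L_X=g^*L_N$ and $\beta=\zeta^*\omega$. Then $(f,\beta)$ and $(g,0)$ are morphisms in $\DMan$. Principality defines an isomorphism $\Psi:f^!\Pi_A\to g^!\Pi_B$ by
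\begin{equation}\label{eq:psi}
\Psi(y,a,x)=(y,b,x)\quad\Longleftrightarrow\quad a\cdot\zeta(x)=\zeta(y)\cdot b .
\end{equation}
By \eqref{eq:morita}, $\Omega(b)=\Omega(a)-y^*\beta+x^*\beta$, so $\Psi$ preserves the forms. It commutes with restriction to points, so it descends to an isomorphism $f^!\Sigma_A\cong g^!\Sigma_B$. Lemma~\ref{lem:lie} now gives $f^!A\cong g^!B$.
\end{proof}

\section{Infinitesimal Morita equivalence}\label{sec:inf}

\subsection{Monodromy and its germs}
Let $O$ be a closed $1$-connected manifold with symplectic forms $\omega_\tau$, $\tau\in\R/\Z$. Let $M=O\times\R/\Z$ be the Poisson manifold with these leaves. Its algebroid is $TO\oplus\R\,d\tau$, with the bracket twisted by $\omega'_\tau=\partial_\tau\omega_\tau$ \cite{CF2}. A path is thus a triple $(\tau,\gamma,r)$, where $\gamma$ is a path in $O$ and $r$ is a function on $[0,1]$. A variation with fixed ends is a homotopy exactly when the change of $\int r\,dt$ equals the $\omega'_\tau$-area swept out by $\gamma$, suitably oriented.

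Let $x$ be a point of the leaf $\tau=\tau_0$. Near $0_x$, the plaques of $\cF$ are the level sets of $(\tau,\gamma(0),\gamma(1),\xi)$, where
\[
\xi=\int_0^1r\,dt-\int_\Delta\omega'_\tau
\]
and $\Delta$ is a small disc bounded by $\gamma$ and a short geodesic. For $S\in\pi_2(O)$ define the \emph{period} $p_S(\tau)=\int_S\omega'_\tau$. A loop in the leaf of $0_x$ sweeps out a sphere $S$ with $p_S(\tau_0)=0$, and every such sphere occurs. The holonomy of the loop is $\xi\mapsto\xi+p_S(\tau)$. Hence
\begin{equation}\label{eq:periods}
\cN_x=\{p_S(\tau_0)\,d\tau\},\qquad \Hol_x\cong\{\text{germ of }p_S\text{ at }\tau_0:\ p_S(\tau_0)=0\}.
\end{equation}
The monodromy groups record only the values of the periods, whereas the holonomy groups record germs.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Choose nonzero bump functions $b_n\ge0$, $n\geq 1$, supported in $(\frac1{n+3},\frac1{n+2})$, and so small that $\sum b_n$ converges absolutely in every $C^k$ norm. Put $h_j=\sum_{j\mid n}b_n$. Then $h_j'(0)=0$, and
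\begin{equation}\label{eq:values}
h_j'(\tau)\in\{0,h_1'(\tau)\}\quad\text{for all }j\text{ and }\tau .
\end{equation}
The germs of the $h_j'$ at $0$ are linearly independent. Indeed, a finite relation $\sum c_jh_j'=0$ gives $\sum_{j\mid n}c_j=0$ for all large $n$. If $j$ is least with $c_j\ne0$, taking $n=jp$ for a large prime $p$ gives a contradiction.

Let $M_k=(S^2)^k\times\R/\Z$, where the $j$th sphere has area $1+h_j(\tau)$. Include $M_k$ in $M_{k+1}$ by fixing a point of the last sphere. This map is transverse, pulls back the Dirac structure, and induces the identity on leaf spaces and isotropy algebras. All leaves are $1$-connected. By \eqref{eq:periods} and \eqref{eq:values}, the monodromy group at level $\tau$ is $\Z h_1'(\tau)\,d\tau$ for every $k$. So the inclusion is a weak equivalence.

The group $\Hol_x(A)$ is the automorphism group of $1_x$ in $\cH(A)$. Let $p$ be a point of a principal bibundle, lying over $x$ and $y$. The principality isomorphisms give $\Hol_x(A)\cong\Aut(p)\cong\Hol_y(B)$. So BNZ equivalent algebroids have the same holonomy groups. By \eqref{eq:periods}, those of $M_k$ have rank at most $k$, with equality at $\tau=0$. This distinguishes the $M_k$.
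\end{proof}

\subsection{Diffeological groupoids}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
(3)$\Rightarrow$(1) is trivial. For (1)$\Rightarrow$(2), let $F$ be a weak equivalence covering $(f,\beta)$. By \eqref{eq:sigma}, the sheaf $M\times_N\Sigma_B$ with the form $\Omega_B-\beta$ is a Morita equivalence. Morita equivalences of sheaves can be inverted, and they can be composed by the tensor product, adding the forms.

To prove (2)$\Rightarrow$(3), let $(P,\omega)$ be a Morita equivalence between $\Sigma_A$ and $\Sigma_B$.

\emph{Step 1: an \'etale groupoid over $P$.} Over small open sets $W\subset M$ and $V\subset N$, the sheaf $P$ is $W\times_N\Sigma_B$ and $\Sigma_A\times_MV$ respectively. Let $T\to P$ be the disjoint union of countably many of the manifolds $W\times_NT_B$ and $T_A\times_MV$, with the $W$ covering $M$ and the $V$ covering $N$.

If $z,z'\in T$ have the same image in $P$, there is a local map over $P$ taking $z$ to $z'$. Indeed, take any local lift to the piece containing $z'$ and correct it by $\Gamma_A$ or $\Gamma_B$. We claim that such a map is \'etale. A local map of $W\times_NT_B$ to itself over $P$ commutes with the projection to $W$. By (H3) it preserves $\bar\theta$ on the fibers, so it is \'etale. The same holds for $T_A\times_MV$, using $\theta$. The general case follows by composing with a map in the opposite direction.

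Consequently $\bt$ and $\bs$ are submersions on all of $T$. Choose countably many such maps whose domains cover the overlap of each pair of pieces. Together with $\Gamma_A$ and $\Gamma_B$, they generate a second countable \'etale groupoid $\Gamma$ of germs, whose orbits are the fibers of $T\to P$. For each $m\in M$, the space $\bt^{-1}(m)/\Gamma$ is the continuous image of the orbit space of a fiber of $\cH(B)$, so it is connected. The same holds for $\bs$.

\emph{Step 2: a common pullback.} Passing to a cover, assume that $T$ is a disjoint union of balls. Run the construction of Theorem~\ref{thm:atlas} with bisections $V_l$ that are balls, and keep only the cells with $S\subset\{0,1\}$. The resulting manifold $X$ has a good cover whose nerve is a graph, so $H^2(X;\R)=0$. The fibers of $X\to[T/\Gamma]$ have the homotopy type of complete bipartite multigraphs, so they are connected.

Let $\zeta:X\to P$ be the induced map. By Step 1, $f=\bt\zeta$ and $g=\bs\zeta$ are surjective submersions with connected fibers. Write $\zeta^*\omega=d\lambda$, so that $f^*L_M=g^*L_N+d\lambda$. Formula \eqref{eq:psi} and Lemma~\ref{lem:lie} identify $f^!A$ and $g^!B$ with a single D-Lie algebroid $C$. By Lemmas~\ref{lem:pull} and~\ref{lem:lie}, the maps
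\begin{equation}\label{eq:kernel}
f^!\Sigma(A)\longleftarrow\Sigma(C)\longrightarrow g^!\Sigma(B)
\end{equation}
are surjective and have the same kernel.

\emph{Step 3: a double mapping cylinder.} Embed $M$ and $N$ in some $\R^d$, and choose a proper embedding $e:X\to\R^k$. Let $M'\to M$ be the sum of the normal bundle of $M$ and the trivial bundle $\R^k$, and define $N'\to N$ likewise. The manifolds $M'$ and $N'$ are parallelizable. The embeddings of $X$ given by $(0_f,e)$ and $(0_g,e)$ both have normal bundle isomorphic to $E=\R^d\oplus\nu$, where $\nu$ is the normal bundle of $e$.

Since $f$ and $g$ are submersions, we can choose tubular neighborhoods $E\hookrightarrow M'$ and $E\hookrightarrow N'$ fiberwise over $M$ and $N$. Use them to glue
\[
Z=\big(M'\times(0,1)\big)\cup\big(E\times(0,3)\big)\cup\big(N'\times(2,3)\big).
\]
Let $r$ be the last coordinate. Each level set of $r$ lies in one of the three open pieces, so $Z$ is Hausdorff. Put $Z_1=\{r<2\}$, $Z_2=\{r>1\}$ and $Z_{12}=E\times(1,2)$. The projections $p_1:Z_1\to M$, $p_2:Z_2\to N$ and $Z_{12}\to X$ are submersions with contractible fibers.

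Let $\chi(r)$ equal $0$ for $r\le\frac43$ and $1$ for $r\ge\frac53$. The forms $\beta_1=d(\chi\lambda)$ and $\beta_2=d((\chi-1)\lambda)$ on $Z_{12}$ extend by zero to $Z_1$ and $Z_2$ respectively. Since $\beta_1-\beta_2=d\lambda$, the Dirac structures $p_1^*L_M-\beta_1$ and $p_2^*L_N-\beta_2$ agree on $Z_{12}$. The pullbacks of $A$ along $(p_1,\beta_1)$ and of $B$ along $(p_2,\beta_2)$ therefore glue, through $C$, to a D-Lie algebroid $D$ over $Z$. If $A=L_M$ and $B=L_N$, then $D=L_Z$.

\emph{Step 4: van Kampen.} Cutting paths and homotopies into small pieces shows that $\Sigma(D)$ is the pushout of abstract groupoids
\[
\Sigma(D|_{Z_1})\longleftarrow\Sigma(D|_{Z_{12}})\longrightarrow\Sigma(D|_{Z_2}).
\]
By Lemma~\ref{lem:pull}, these three groupoids are pullbacks of $\Sigma(A)$, $\Sigma(C)$ and $\Sigma(B)$. By \eqref{eq:kernel}, both maps factor through the same quotient, which is the full subgroupoid on $Z_{12}$ of either side. This subgroupoid meets every orbit of both sides. So each $\Sigma(D|_{Z_i})\to\Sigma(D)$ is an equivalence.

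The zero sections $M\to Z$ and $N\to Z$, at $r=\frac12$ and $r=\frac52$, are transverse and pull $D$ back to $A$ and $B$. By Lemma~\ref{lem:weak} they are weak equivalences.
\end{proof}

\begin{example}[Spans do not suffice]\label{ex:nospan}
Enumerate the rationals in $(-1,1)$ as $q_1,q_2,\dots$. Let $Y\subset\R^2\times(-1,1)$ be the complement of a closed discrete set that has exactly $n$ points in the plane $\tau=q_n$, and no other points. Make $Z=(S^2)^3\times Y$ a Poisson manifold by giving the planes their standard form and the spheres the areas
\[
2+\tau,\qquad 2+\tau+h_2(\tau),\qquad 1+h_1(\tau).
\]
Define $M\subset Z$ and $N\subset Z$ by fixing a point of the first and of the second sphere respectively. For a regular Dirac structure, the monodromy groups consist of the transverse derivatives of the areas of leafwise spheres \cite{BCWZ,CF2}. By \eqref{eq:values}, these groups are $(\Z+\Z h_1'(\tau))\,d\tau$ for all three manifolds. So $M\to Z\leftarrow N$ are weak equivalences.

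Suppose there were weak equivalences $f:X\to M$ and $g:X\to N$. The induced homeomorphism of the leaf space $(-1,1)$ preserves the fundamental groups of the leaves. It therefore fixes every $q_n$, and is the identity. So $\tau f=\tau g$, and this is a submersion whose fibers are the leaves of $X$.

By (d), some sphere in the leaf $\tau=0$ of $X$ has period $1$. Deform it into the nearby leaves. Gauge parts are closed, so the germ of its period can be computed in $M$ or in $N$. This gives $1+h_2'+mh_1'=1+nh_1'$ near $0$ for some integers $m,n$, contradicting the independence of the germs.
\end{example}

\end{document}
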